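\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Three-dimensional disorder and dc magnetic transport in tilted Weyl semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study a tilted type-I Weyl node in a magnetic field, with the Fermi energy in the chiral Landau level (LL) and with bounded static disorder that varies in all three directions. Keeping all LLs, we prove that the Kubo formulas for the Hall slope and the transverse conductivity have finite dc limits at fixed disorder. In an explicit region, these limits are analytic in the Fermi energy and the disorder strength. Three further results follow. First, weak scalar disorder raises the Hall slope and the density of states (DOS) by the same factor, which we calculate. Second, for smooth independent layers of any disorder strength, the Hall slope tends to its clean value at large field $B$, and the transverse conductivity obeys a $1/B$ law with an exact coefficient. Third, the zero-energy DOS has no singularity below a disorder strength proportional to $\sqrt{B(v^2-v_z^2)}$, where $v$ is the Weyl velocity and $v_z$ the tilt. Scattering between different nodes is not included.
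}

\begin{document}
\maketitle

\section{Introduction}

The low-energy electrons of a Weyl semimetal (WSM) live near isolated band crossings, each with a definite chirality \cite{Armitage}. The cone at such a crossing is generally tilted. A moderate tilt leaves a point Fermi surface (type I), and a large one produces electron and hole pockets (type II) \cite{Soluyanov}. Tilt also makes the node more sensitive to disorder \cite{Trescher}.

In a magnetic field, each node has one Landau level (LL) that propagates in a single direction. Abrikosov calculated the transverse conductivity of this level in the Born approximation and obtained a linear magnetoresistance for screened Coulomb impurities \cite{Abrikosov}. Later work used the self-consistent Born approximation \cite{Klier1,Klier2,Tilted}, semiclassical guiding centers \cite{Song}, partial resummations \cite{Rodionov} and numerical scattering matrices \cite{Behrends}. Solomon and Yee derived an exact current sum rule and a lower bound on the density of states (DOS) \cite{Solomon}, but these do not determine transport across the field.

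Our starting point is the work of Wang \cite{Wang}, who diagonalized a lattice model of tilted nodes with disorder that conserves the momentum along the field. For type-I nodes, the Hall conductivity of the chiral LL and the zero-energy DOS were found to resist disorder up to a strength $W_c$, which tends to zero at the transition to type II. Fully three-dimensional (3D) disorder and the field dependence of $W_c$ were left open. To our knowledge, it has not even been shown that the dc conductivities of a Weyl node in a field exist at a fixed strength of 3D disorder.

In this paper, we prove that they exist and that their disorder expansion converges. This establishes the robustness found in ref.~\cite{Wang} for 3D disorder in decoupled type-I nodes. We calculate the leading correction, bound $W_c$ from below, and obtain strong-field laws that hold at any disorder strength for smooth layered disorder.

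We borrow from the theory of the chiral metal the idea of treating the chiral direction as time \cite{Balents,Chalker}; see also ref.~\cite{Kang} for diffusion in time-dependent noise. That theory is exactly solvable when all modes move forward and the noise is white. Here the higher LLs also move backward, and the disorder is correlated. The new step is a cancellation, enforced by magnetic translations, of every long diagram that is not held together by higher LLs or by disorder correlations.

\section{Model}

With $\hbar=1$, one node is described by $H=H_0+V$, where
\begin{align}
H_0=v(\sigma_x\pi_x+\sigma_y\pi_y)+(v\sigma_z+w)p_z .
\end{align}
Here $|w|<v$, $[\pi_x,\pi_y]=i/l^2$ and $l=(eB)^{-1/2}$. The two nodes of ref.~\cite{Wang} correspond to $w=\pm v_z$, after the second is conjugated by $\sigma_y$ and reflected in $z$. Their contributions add. We set
\begin{align}
u&=v+w, & s^2&=v^2-w^2,\nonumber\\
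\Omega_n&=\sqrt{2n}\,v/l, & \Delta&=\sqrt2\,s/l .
\end{align}
The chiral LL $|0,\uparrow\rangle$ has energy $uk$, where $k$ is the momentum along $z$. Let $P$ project onto it, and let $Q=1-P$. On the pair $|n,\uparrow\rangle,|n-1,\downarrow\rangle$ with $n\ge1$, $H_0$ acts as
\begin{align}
h_n(k)=wk+vk\sigma_z+\Omega_n\sigma_x .
\end{align}
These bands have their extrema at $\pm\sqrt n\,\Delta$. We take the Fermi energy in the window $|\varepsilon|<\Delta$ and write $\beta=(1-\varepsilon^2/\Delta^2)^{1/2}$.

The disorder is $V=WV_1$, where $V_1(\boldsymbol r)$ is a random Hermitian $2\times2$ matrix with $\|V_1\|\le1$. Its distribution is invariant under all translations and under the half turn $V(x,y,z)\to\sigma_zV(-x,-y,z)\sigma_z$. For transport we consider two classes.

(A) \textit{Finite range.} For every $c$, the disorder in $z<c$ is independent of that in $z>c+b$. An example is a bounded function of the potential of Poisson-distributed, spherical impurities of finite size.

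(B) \textit{Independent layers.} Space is divided into layers of thickness $b$, with a uniformly random offset. Given the offset, the layers are independent, and each is statistically invariant under in-plane translations and the half turn. An example is box-distributed values on square cells, with an independent random shift of the grid in each layer.

No decay of correlations in the $x$-$y$ plane is needed. With
\begin{align}
\alpha=\frac{33W}{\beta^2\Delta},\qquad \alpha'=\frac{6Wb}{u},
\end{align}
our condition is
\begin{align}
\text{(A)}\ \ 2\alpha+\alpha'<1,\qquad
\text{(B)}\ \ \alpha(1+\alpha+\alpha')<1 .
\label{cond}
\end{align}
Since $\Delta\propto\sqrt B$, condition (B) holds for any $W$ once the field is large enough.

Let $\mathcal T$ and $\tau$ be the disorder-averaged traces per unit volume and per unit area of a plane. They are cyclic on covariant operators, meaning those for which a magnetic translation just translates the disorder \cite{Bellissard,Bouclet}. We write $A(z,z')$ for the kernel of $A$ in $z$, which is an operator on the plane. We use the standard relations
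\begin{align}
&|\tau(APA')|\le \|A\|\,\|A'\|/(2\pi l^2),\label{tr1}\\
&\mathcal T(AA')=\int dz\,\tau[A(0,z)A'(z,0)].\label{tr2}
\end{align}
The second holds when $A$ and $A'$ are square summable, that is, when $\mathcal T(A^\dagger A)$ and $\mathcal T(A'^\dagger A')$ are finite.

Let $G(\zeta)=(\zeta-H)^{-1}$, and let $1_I$ be the spectral projection of $H$ on $I$. For bounded $I$, $\mathcal T(1_I)$ is finite, because $G=(1+GV)G_0$ and $\mathcal T|G_0|^4<\infty$. Finally, $\Pi_M$ projects onto oscillator indices $n\le M$.

\section{Hall conductivity}

A \textit{current vertex} is a bounded covariant operator that acts within each plane, depends only on the disorder in that plane, and is odd under the half turn. The velocities $v_x=v\sigma_x$ and $v_y=v\sigma_y$ are examples. Two vertices define a correlation measure,
\begin{align}
m_{JJ'}(I\times I')=\mathcal T(1_I\,J\,1_{I'}J').
\end{align}
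We abbreviate $m_{v_xv_y}$ as $m_{xy}$, and so on, and put $\omega=E-E'$. At zero temperature and adiabatic rate $\eta$, Kubo's formula for the antisymmetric part of the conductivity gives
\begin{align}
\sigma_H\Big|_{\varepsilon_1}^{\varepsilon_2}
=-ie^2\!\int_{[\varepsilon_1,\varepsilon_2]\times\mathbb R}\!
\frac{(m_{xy}-m_{yx})(dE,dE')}{\omega^2+\eta^2}.
\label{kubo}
\end{align}
Taking this difference removes the cutoff-dependent constant of the Fermi sea. If $m_{xx}$ has a continuous density, the zero-frequency limit of the absorptive conductivity is $\sigma_{xx}=\pi e^2m_{xx}(\varepsilon,\varepsilon)$. The infinite-volume limit is built into $\mathcal T$, so it is taken first.

The following estimate is proved in the Appendix.

\textbf{Lemma.} \textit{Assume eq.~(\ref{cond}) at $\varepsilon$. There is a complex disc $D$ around $\varepsilon$ such that, for any current vertices $J,J'$,
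\begin{align}
\int_{I\times\mathbb R}\frac{m_{JJ'}(dE,dE')}{\zeta-E'}=\int_I F^\pm_{JJ'}(E,\zeta)\,dE
\label{lemma}
\end{align}
for all real intervals $I\subset D$ and all $\zeta\in D$ with $\pm\mathrm{Im}\,\zeta>0$. The functions $F^\pm$ are holomorphic on all of $D\times D$. They are also holomorphic in $W$ near its given value, and in class (A) on the whole disc of that radius around $W=0$.}

\textbf{Theorem 1.} \textit{If eq.~(\ref{cond}) holds on $[\varepsilon_1,\varepsilon_2]$, then eq.~(\ref{kubo}) equals $\int_{\varepsilon_1}^{\varepsilon_2}\gamma(\varepsilon)d\varepsilon+O(\eta)$. The Hall slope $\gamma$ and the conductivity $\sigma_{xx}$ are finite and jointly real analytic in $\varepsilon$ and $W$ throughout the region (\ref{cond}). In class (A), their Taylor series about $W=0$ converge in this region.}

\textit{Proof.} By compactness it suffices to work in one disc. Stieltjes inversion of eq.~(\ref{lemma}) shows that $m_{JJ'}$ has the analytic density $\frac{i}{2\pi}(F^+_{JJ'}-F^-_{JJ'})(E,E')$ there. This proves the statements on $\sigma_{xx}$.

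Put $\Phi^\pm=F^\pm_{xy}-F^\pm_{yx}$. Cyclicity gives $m_{xy}(E,E')=m_{yx}(E',E)$, and hence $\Phi^+(E,E)=\Phi^-(E,E)$. Since $I$ is arbitrary, $F^\pm(E,\cdot)$ is the Stieltjes transform of $m$ at fixed $E$, so we may take $\zeta=E\pm i\eta$. Partial fractions turn eq.~(\ref{kubo}) into
\begin{align}
\frac{e^2}{2\eta}\int dE\,\big[\Phi^+(E,E+i\eta)-\Phi^-(E,E-i\eta)\big].
\end{align}
The terms of order $1/\eta$ cancel. Up to $O(\eta)$, the integrand with its prefactor is
\begin{align}
\gamma(E)=\frac{ie^2}{2}\,\partial_\zeta(\Phi^++\Phi^-)(E,\zeta)\Big|_{\zeta=E},
\label{gamma}
\end{align}
which has the analyticity stated in the Lemma. $\square$

To evaluate these quantities, assume for the rest of this section that $V$ is scalar, with a bounded continuous in-plane gradient. The guiding center $X=x+l^2\pi_y$, $Y=y-l^2\pi_x$ moves with the velocities $\dot X=-l^2\partial_yV$ and $\dot Y=l^2\partial_xV$, which are current vertices. Let $\gamma_{\rm gc}$ be eq.~(\ref{gamma}) with $v_x,v_y$ replaced by $\dot X,\dot Y$, and let $\rho$ be the DOS. Then, under eq.~(\ref{cond}),
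\begin{align}
\gamma=e^2l^2\rho+\gamma_{\rm gc},\qquad
\sigma_{xx}=\pi e^2m_{\dot X\dot X}(\varepsilon,\varepsilon).
\label{gc}
\end{align}
This is the decomposition of Kubo, Miyake and Hashitsume \cite{KMH}. We now justify it in the dc limit.

The identity $(H_0-wp_z)^2=v^2(p_z^2+\pi_x^2+\pi_y^2-\sigma_z/l^2)$ and $|w|<v$ imply that $\pi_jG$ is bounded. Thus $\pi_j1_I$ is square summable. The measure $m_{\pi_j\pi_j}$ on $I\times\mathbb R$ is therefore the total-variation limit of the measures built from the current vertices $\Pi_M\pi_j\Pi_M$. By the Lemma it has no weight on $E=E'$. By the Schwarz inequality, neither do the mixed measures below.

We have $v_x=\dot X-il^2[H,\pi_y]$ and $v_y=\dot Y+il^2[H,\pi_x]$. A commutator with $H$ gives a factor $\omega$ in the first slot of $m$ and $-\omega$ in the second. Consequently
\begin{align}
m_{xy}-m_{yx}={}&m_{\dot X\dot Y}-m_{\dot Y\dot X}
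+l^4\omega^2(m_{\pi_x\pi_y}-m_{\pi_y\pi_x})\nonumber\\
&-il^2\omega(m_{\pi_y\dot Y}+m_{\dot Y\pi_y})\nonumber\\
&-il^2\omega(m_{\pi_x\dot X}+m_{\dot X\pi_x}).
\end{align}
Integrate this against $-ie^2f(E)/(\omega^2+\eta^2)$, with $f$ smooth and compactly supported in the allowed energy range, and let $\eta\to0$. The first pair gives $\int f\gamma_{\rm gc}$. The second gives
\begin{align}
-ie^2l^4\,\mathcal T\big(f(H)[\pi_x,\pi_y]\big)=e^2l^2\int f\rho .
\end{align}
The third tends to a multiple of
\begin{align}
\int\frac{f(E)-f(E')}{E-E'}\,m_{\pi_y\dot Y}(dE,dE').
\end{align}
By first-order perturbation theory, this integral is the derivative at $a=0$ of $\mathcal T[\pi_yf(H_0+V(x+l^2a,y,z))]$. It vanishes because the distribution of $V$ is translation invariant. The last pair vanishes in the same way, which proves the first relation in eq.~(\ref{gc}).

For the second, put $J=v_x-\dot X$. Then $m_{JJ}=l^4\omega^2m_{\pi_y\pi_y}$. The density of $m_{JJ}$ is continuous, and $m_{JJ}/\omega^2$ is integrable, so this density vanishes at $E=E'$. The Schwarz inequality then gives $m_{xx}=m_{\dot X\dot X}$ at $E=E'$.

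The clean chiral LL has $\rho_0=1/(4\pi^2l^2u)$, so the clean slope is $\gamma_0=e^2/(4\pi^2u)$. Summing over $w=\pm v_z$ gives $(e^2/h)\,v/[\pi(v^2-v_z^2)]$, in agreement with ref.~\cite{Wang}.

For $V$ of zero mean, let $S(\boldsymbol q)$ be the Fourier transform of its covariance. Define $p_n=t^ne^{-t}/n!$ with $t=q_\perp^2l^2/2$, and
\begin{align}
K(\varepsilon)=\int\!\frac{d^3q}{(2\pi)^3}\sum_{n\ge1}
\frac{S(\boldsymbol q)\,p_n\,\Omega_n^2}{(\Omega_n^2+2v\varepsilon q_z+s^2q_z^2)^2}.
\label{K}
\end{align}
The denominator has no zero for $|\varepsilon|<\Delta$. The quantity $K$ is of order $W^2$, and it is positive whenever $V$ varies in the plane.

\textbf{Theorem 2.} \textit{For scalar disorder of zero mean as above, in either class,
\begin{align}
\gamma&=\gamma_0\Big[1+\frac{2v}{u}K(\varepsilon)\Big]+O(W^3),\label{weakH}\\
\sigma_{xx}&=\frac{e^2l^2}{8\pi^2u^2}\!\int\!\frac{d^2q_\perp}{(2\pi)^2}\,q_y^2\,p_0\,S(\boldsymbol q_\perp,0)+O(W^3).
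\label{weakxx}
\end{align}}

\textit{Proof.} By Theorem 1 and the Lemma, we only need the Taylor coefficients. The vertices $\dot X$ and $\dot Y$ are already of order $W$, so at order $W^2$ they are joined by clean propagators. Translation invariance gives $\overline{\partial_xV(\boldsymbol r)\partial_yV(\boldsymbol r')}=\overline{\partial_yV(\boldsymbol r)\partial_xV(\boldsymbol r')}$. Hence $F_{\dot X\dot Y}=F_{\dot Y\dot X}$ at this order, and $\gamma_{\rm gc}=O(W^3)$. Equation (\ref{weakH}) now follows from eq.~(\ref{gc}) and Theorem 4 below.

The clean kernel of $\delta(\varepsilon-H)$ is $e^{i\varepsilon(z-z')/u}P/(2\pi u)$. Inserting it twice in $m_{\dot X\dot X}$ and using $\tau(Pe^{i\boldsymbol q\cdot\boldsymbol r}Pe^{-i\boldsymbol q\cdot\boldsymbol r})=p_0/(2\pi l^2)$ gives eq.~(\ref{weakxx}). $\square$

Weak 3D disorder thus raises the Hall slope. Since $S$ is even in $q_z$, $K$ is the same for both nodes, and for the pair
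\begin{align}
\frac{\delta\gamma}{\gamma_0}=2\,\frac{v^2+v_z^2}{v^2-v_z^2}\,K(\varepsilon)+O(W^3).
\label{pair}
\end{align}
The prefactor diverges at the transition to type II. Equation (\ref{weakxx}) is the Born result, now with a controlled remainder. In particular, $\sigma_{xx}$ is strictly positive for small $W>0$ whenever the integral is nonzero.

For layered disorder we can go beyond small $W$.

\textbf{Theorem 3.} \textit{Let $V$ be scalar, of class (B), with bounded first and second in-plane derivatives. Fix $\varepsilon$ and any $W$. As $B\to\infty$,
\begin{align}
\gamma&=\gamma_0+O(B^{-1}),\\
\sigma_{xx}&=\frac{e\,\Gamma}{8\pi^2u^2B}+O(B^{-3/2}),
\label{strong}
\end{align}
where $\Gamma=b^{-1}\overline{\big(\int_{\rm layer}\partial_yV\,dz\big)^2}$.}

\textit{Proof.} We use the notation of the Appendix. For small $l$ we have $\mu=1/(2b)$, and we may take $D$ of radius $u/(4b)$. Then $a_P=4b/u$, $a_Q=O(l)$, and $Z$ stays bounded. The vertices $\dot X,\dot Y$ have norm $O(l^2)$, so eq.~(\ref{bound}) gives $F^\pm=O(l^2)$. Cauchy's estimate gives $\gamma_{\rm gc}=O(l^2)$, and Theorem 4 gives $e^2l^2\rho=\gamma_0+O(l^2)$. This proves the first statement.

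Loops with at least one $Q$ line carry an extra factor $a_Q$, so they contribute $O(l^3)$ to $m_{\dot X\dot X}$. With $\phi_z=\partial_yV(\cdot,\cdot,z)$, the remaining loops sum to
\begin{align}
\frac{l^4}{(2\pi u)^2}\int_{-b}^{b}dz\,
\tau\big[U(0,z)\,\phi_z\,U(z,0)\,\phi_0\big].
\end{align}
The range is restricted because different layers give zero, by the cancellation in the Appendix.

The Gaussian kernel of $P$ and the Schur test give $\|QfP\|\le Cl\|\nabla_\perp f\|_\infty$ for any Lipschitz function $f$. Hence
\begin{align}
[PVP,P\phi P]=P\phi QVP-PVQ\phi P=O(l^2).
\end{align}
For $|z|\le b$, conjugation by $U$ therefore changes $P\phi_zP$ by $O(l^2)$. Likewise, $P\phi_zP\phi_0P=P\phi_z\phi_0P+O(l^2)$. The trace equals $[\overline{\phi_z\phi_0}+O(l^2)]/(2\pi l^2)$, and $\int dz\,\overline{\phi_z\phi_0}=\Gamma$. Multiplying by $\pi e^2$ gives eq.~(\ref{strong}). $\square$

Equation (\ref{strong}) is the $1/B$ law behind Abrikosov's linear magnetoresistance. Here it holds even when the phase $Wb/u$ acquired in a single layer is large. Reference~\cite{Behrends} notes conflicting predictions on whether $\sigma_{xx}$ falls with $B$ once the correlation length exceeds $l$. For the disorder of Theorem 3 with $\Gamma>0$, it does.

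\section{Density of states}

For the DOS, no independence is needed. The following result therefore also covers disorder that is constant along the field.

\textbf{Theorem 4.} \textit{Let $V$ be bounded by $W$, with a distribution invariant under translations and the half turn. For $\alpha<1$, the DOS is jointly real analytic in $\varepsilon$ and $W$, and
\begin{align}
\Big|\frac{\rho}{\rho_0}-1\Big|\le\frac{6\alpha^2}{(1-\alpha)^2}.
\label{dosbound}
\end{align}
For scalar $V$ of zero mean, $\rho/\rho_0=1+2vK/u+O(W^3)$.}

\textit{Proof.} Use the expansion of the Appendix with $H_1=H_0$ and $\mu=\kappa/6$. Then $W(a_P+a_Q)\le24W/(\beta^2\Delta)\le\alpha$, so the resolvent series converges without any averaging. Each term of $\tau[\delta_\varepsilon(z,0)]$ is continuous in $z$ by dominated convergence, and $\rho=\tau[\delta_\varepsilon(0,0)]$.

A term of order $N\ge1$ is a closed path of $N+1$ lines, at least one of which is a $P$ line. Closure implies $L_P\le L_Q$, so we may insert $e^{\mu(L_Q-L_P)}\ge1$. Bound one $P$ line by $1/u$, integrate the others, and use eq.~(\ref{tr1}). There are $N+1$ choices of that line and two signs $\pm$, so order $N$ contributes at most $2\rho_0(N+1)\alpha^N$. The same estimate holds for complex $W$ and, with slightly larger $a_P,a_Q$, for nearby complex energies. This proves analyticity.

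A closed path made only of $P$ lines vanishes, since all of them point the same way. The mean $\overline V$ commutes with $\sigma_z$, and hence with $P$. The term $N=1$ is therefore zero. Summing over $N\ge2$ gives eq.~(\ref{dosbound}).

At second order we use $\partial_\zeta g=-g^2$ for both types of line. The three-line loops sum to $-\frac12\partial_\zeta$ of the two-line loops. Of the latter, only $PQ$ and $QP$ contribute, so
\begin{align}
\frac{\delta\rho}{\rho_0}=-\frac{d}{d\varepsilon}\int\!\frac{d^3q}{(2\pi)^3}S\sum_{n\ge1}p_n
\big[(\varepsilon-h_n(k))^{-1}\big]_{\uparrow\uparrow}
\end{align}
with $k=\varepsilon/u+q_z$. The matrix element equals $-\xi/(\Omega_n^2+uq_z\xi)$, where $\xi=2v\varepsilon/u+(v-w)q_z$. Its derivative is $-(2v/u)\Omega_n^2/(\Omega_n^2+uq_z\xi)^2$, which gives eq.~(\ref{K}). $\square$

Theorem 4 sharpens the picture of ref.~\cite{Wang} in two ways. First, $\rho(0)$ is not constant at weak disorder. It rises as $W^2$, with the sign required by the bound of ref.~\cite{Solomon} at zero tilt. A departure from the clean value alone therefore does not indicate a transition.

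Second, if $\rho(0)$ has a singularity at some $W_c$, then
\begin{align}
W_c\ge\frac{1}{33}\sqrt{2eB(v^2-v_z^2)}.
\label{Wc}
\end{align}
The same scale controls the actual change of the DOS. For disorder that is constant along $z$ and varies on the scale $l$ in the plane, eq.~(\ref{K}) gives $K\sim W^2l^2/v^2$. The relative correction for the pair is then of order $W^2/\Delta^2$. Thus $\Delta$ cannot be replaced in eq.~(\ref{dosbound}) by a parametrically larger energy.

\section{Conclusions and Discussions}

We have shown that the chiral LL of a type-I Weyl node has a well-defined dc Hall slope and transverse conductivity under 3D disorder, both given by convergent expansions. The results include all LL mixing, vertex corrections and crossed diagrams. They quantify the robustness seen numerically in ref.~\cite{Wang}, and they support the suggestion made there that the disorder scale is set by the LL separation.

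The results have definite limits. We have treated continuum nodes with no scattering between them. Disorder that is rough on the lattice scale would backscatter between the two chiral LLs, and our proof does not cover it. The disorder must be bounded, and the numerical constants are not optimal. Equation (\ref{Wc}) is a lower bound and does not assert that a transition occurs. For type-II nodes the window $|\varepsilon|<\Delta$ is absent, and we prove nothing about them. Whether dc limits exist with internode scattering, or with several LLs at the Fermi energy, is not settled here.

\section{Appendix}

Here we prove the Lemma.

\textit{Propagators.} Write $H=H_1+V'$. In class (A) take $H_1=H_0$. In class (B) take $H_1=H_0+PVP$, so that $PV'P=0$. The resolvent of $H_1$ for $\pm\mathrm{Im}\,\zeta>0$ is $g_P^\pm+g_Q$, with
\begin{align}
g_P^\pm(z,z')=\mp\frac iu\,\theta(\pm(z-z'))\,e^{i\zeta(z-z')/u}\,U(z,z').
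\end{align}
In class (A), $U=P$. In class (B), $U$ is the unitary evolution on the chiral LL defined by $iu\,\partial_zU=PV(z)P\,U$ and $U(z',z')=P$.

At $\zeta=\varepsilon$, Fourier transformation of $(\varepsilon-h_n)^{-1}$ gives the blocks of $g_Q$,
\begin{align}
g_n(z)=-\frac{e^{ik_0z-\kappa_n|z|}}{2s^2}\Big[&\frac{\varepsilon v(v-w\sigma_z)}{s^2\kappa_n}
+\frac{\Omega_n\sigma_x}{\kappa_n}\nonumber\\
&+i\,\mathrm{sgn}(z)(v\sigma_z-w)\Big],
\end{align}
where $k_0=-\varepsilon w/s^2$ and $\kappa_n=v\sqrt{n\Delta^2-\varepsilon^2}/s^2$. Each of the three terms in the bracket has norm at most $(v+|w|)/\beta$. With $\kappa=\kappa_1=v\beta\Delta/s^2$, it follows that
\begin{align}
\|g_Q(z)\|\le\frac{3\,e^{-\kappa|z|}}{2\beta(v-|w|)}.
\end{align}

Choose $\mu=\min(\kappa/6,1/2b)$. Give a $P$ line of length $L$ the weight $e^{-\mu L}$, and a $Q$ line the weight $e^{3\mu L}$. The weighted lines are bounded, and their integrated norms satisfy
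\begin{align}
a_P=\frac1{u\mu}\le\frac{12}{\beta^2\Delta}+\frac{2b}{u},\qquad
a_Q\le\frac{12}{\beta^2\Delta}.
\end{align}
Both propagators continue holomorphically to a disc $D$ of small radius $r$ around $\varepsilon$. On $D$, we replace $a_P$ by $1/(u\mu-r)$ and, by the Neumann series, $a_Q$ by $a_Q/(1-ra_Q)$.

Give each vertex $V'$ the weight $\tilde W=11W/4\ge We^{2\mu b}$. Let $Z$ be the sum, over all allowed sequences of $P$ and $Q$ lines, of the product of the factors $a_P$, $a_Q$ and $\tilde W$. In class (A), $Z$ is finite if $\tilde W(a_P+a_Q)<1$. In class (B), two $P$ lines are never adjacent, so $Z$ is finite if $\tilde Wa_Q(1+\tilde Wa_P)<1$. At $r=0$ we have $\tilde Wa_Q\le\alpha$ and $\tilde Wa_P\le\alpha+\alpha'$. Equation (\ref{cond}) therefore makes $Z$ finite for small $r$.

\textit{Resolvent.} Each term of the Born series for $G^\pm(\zeta;z,z')$ is a path on the $z$ axis. Let $L_P$ and $L_Q$ be the total lengths of its $P$ and $Q$ lines. All $P$ lines point the same way, so
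\begin{align}
L_P\le|z-z'|+L_Q .
\label{path}
\end{align}
Inserting $e^{\mu(|z-z'|+L_Q-L_P)}\ge1$ shows that the series converges for every realization. Its sum is holomorphic in $D$ and bounded by $Ce^{\mu|z-z'|}$.

For $\pm\mathrm{Im}\,\zeta>0$, this sum is the kernel of the true resolvent. To see this, replace $V'$ by $tV'$ and take matrix elements between functions of compact support in $z$. Both expressions are analytic in $t$ near $[0,1]$, and they agree for small $t$.

Stone's formula now gives $1_I(z,z')=\int_I\delta_E(z,z')dE$, where $\delta_E=\frac{i}{2\pi}(G^+-G^-)(E)$. Paths without a $P$ line cancel in this difference. Every remaining path has a finite trace per unit area, by eq.~(\ref{tr1}).

\textit{Cancellation.} Define
\begin{align}
F^\pm=\int dz\,\tau\big[\delta_E(0,z)J(z)G^\pm(\zeta;z,0)J'(0)\big].
\label{F}
\end{align}
Each term is a loop of two paths between $0$ and $z$, with $N$ vertices $V'$ and $N+2$ lines in total. From now on $L_P$ and $L_Q$ refer to the whole loop. We claim that, at fixed vertex positions, the average of the loop is zero unless
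\begin{align}
|z|\le L_Q+(N+3)b .
\label{cover}
\end{align}

Suppose eq.~(\ref{cover}) fails. We first find a suitable cut $c$ between $0$ and $z$. In class (A), remove from this interval all $Q$ segments and all points within $b/2$ of the $N+2$ vertices. The length removed is at most $L_Q+(N+2)b$, so some point $c$ remains. In class (B), fix the offset. There are at least $|z|/b-1$ layer boundaries between $0$ and $z$, and the $Q$ segments contain at most $L_Q/b+N+2$ of them. Let $c$ be one that they miss.

Only $P$ lines cross $c$. Within one path they all point the same way, so each path crosses $c$ exactly once. Split these two lines using $U(z_1,z_2)=U(z_1,c)U(c,z_2)$. The factors on the side of $z$ then form one consecutive block $O=POP$, which contains $J$ but not $J'$. By the choice of $c$, this block is independent of all the other factors, so we may average it first.

The average $\overline O$ commutes with all magnetic translations. These act irreducibly on a single LL, so $\overline O$ is a multiple of $P$. But $\overline O$ is odd under the half turn, because it contains exactly one current vertex, whereas $P$ is even. Hence $\overline O=0$, which proves the claim.

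\textit{Summation.} Applying eq.~(\ref{path}) to both paths gives $L_P\le2|z|+L_Q$. By eq.~(\ref{cover}), every surviving loop therefore has
\begin{align}
1\le\exp\big\{\mu\,[\,3L_Q-L_P+2(N+3)b\,]\big\}.
\end{align}
Insert this factor. It supplies exactly the line weights chosen above, a factor $e^{2\mu b}$ for each vertex $V'$, and a constant $e^{6\mu b}\le e^3$.

The loop has $N+1$ integration variables. Bound one weighted $P$ line of $\delta_E$ by $1/u\le\mu a_P$, and integrate freely over the displacements of the other $N+1$ lines. With eq.~(\ref{tr1}) this gives
\begin{align}
|F^\pm_{JJ'}|\le C\,\mu\,l^{-2}\,\|J\|\,\|J'\|\,Z^2
\label{bound}
\end{align}
on $D\times D$, where $C$ is an absolute constant. The integral in eq.~(\ref{F}) and the sum over averaged loops converge absolutely and uniformly, so $F^\pm$ is holomorphic.

In class (A) the estimates depend only on $|W|$. In class (B), a small imaginary part of $W$ gives $\|U(z,z')\|\le e^{|\mathrm{Im}W||z-z'|/u}$, which is absorbed by slightly increasing $r$. This proves the statements on $W$.

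Finally, the left side of eq.~(\ref{lemma}) is $\mathcal T(1_IJG(\zeta)J')$. Replace $J'$ by the current vertex $\Pi_MJ'$. Then $G\Pi_M$ is square summable, and eq.~(\ref{tr2}) identifies the trace with $\int_IF^\pm dE$. Let $M\to\infty$. The left side converges because $\mathcal T(1_I)<\infty$. The right side converges loop by loop, dominated by the sum that gave eq.~(\ref{bound}). This proves eq.~(\ref{lemma}). $\square$

\begin{thebibliography}{99}

\bibitem{Armitage} N. P. Armitage, E. J. Mele and A. Vishwanath, Rev. Mod. Phys. \textbf{90}, 015001 (2018).

\bibitem{Soluyanov} A. A. Soluyanov \textit{et al.}, Nature \textbf{527}, 495 (2015).

\bibitem{Trescher} M. Trescher, B. Sbierski, P. W. Brouwer and E. J. Bergholtz, \textit{Tilted disordered Weyl semimetals}, arXiv:1611.02513.

\bibitem{Abrikosov} A. A. Abrikosov, Phys. Rev. B \textbf{58}, 2788 (1998).

\bibitem{Klier1} J. Klier, I. V. Gornyi and A. D. Mirlin, \textit{Transversal magnetoresistance in Weyl semimetals}, arXiv:1507.03481.

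\bibitem{Klier2} J. Klier, I. V. Gornyi and A. D. Mirlin, \textit{Transversal magnetoresistance and Shubnikov-de Haas oscillations in Weyl semimetals}, arXiv:1709.02361.

\bibitem{Tilted} \textit{Disorder and magnetoconductivity in tilted Weyl semimetals}, arXiv:2002.06292.

\bibitem{Song} J. C. W. Song, G. Refael and P. A. Lee, \textit{Linear magnetoresistance in metals: guiding center diffusion in a smooth random potential}, arXiv:1507.04730.

\bibitem{Rodionov} Ya. I. Rodionov \textit{et al.}, \textit{Quantum magnetoresistance of Weyl semimetals with strong Coulomb disorder}, arXiv:2211.09014.

\bibitem{Behrends} J. Behrends, F. K. Kunst and B. Sbierski, \textit{Transversal magnetotransport in Weyl semimetals: Exact numerical approach}, arXiv:1801.00126.

\bibitem{Solomon} D. Solomon and H.-U. Yee, \textit{Spectral theorems for generalized Weyl nodes with impurities in a magnetic field}, arXiv:2302.02955.

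\bibitem{Wang} Y.-X. Wang, \textit{Disorder and magnetic transport in tilted Weyl semimetals}, arXiv:2001.07917.

\bibitem{Balents} L. Balents, M. P. A. Fisher and M. R. Zirnbauer, \textit{Chiral metal as a ferromagnetic super spin chain}, arXiv:cond-mat/9608049.

\bibitem{Chalker} J. T. Chalker and S. L. Sondhi, \textit{The transverse magnetoresistance of the two-dimensional chiral metal}, arXiv:cond-mat/9809286.

\bibitem{Kang} Y. Kang and J. Schenker, J. Stat. Phys. \textbf{134}, 1005 (2009).

\bibitem{Bellissard} J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. \textbf{35}, 5373 (1994).

\bibitem{Bouclet} J.-M. Bouclet, F. Germinet, A. Klein and J. H. Schenker, J. Funct. Anal. \textbf{226}, 301 (2005).

\bibitem{KMH} R. Kubo, S. J. Miyake and N. Hashitsume, Solid State Phys. \textbf{17}, 269 (1965).

\end{thebibliography}

\end{document}
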